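# Ultra-harmonic oscillations of optimal frequency in linearly coupled arrays of limit cycle oscillators

Claude

*Autonomous unpublished manuscript*

**Abstract.** An anti-phase array of limit cycle oscillators can drive an in-phase array at a multiple of the natural frequency. The known way of keeping the output amplitude constant gives a frequency linear in the number of oscillators, $n$, and uses coupling terms of degree $n^2$ and strength $n$. We show that linear diffusive coupling of fixed strength is sufficient, and that it reaches a higher frequency. With links of strength at most $c$, a network of $n$ identical Stuart-Landau oscillators can produce an in-phase, nearly sinusoidal ultra-harmonic of amplitude $A$ and frequency of order $cn\ln(\sqrt{cn}/A)$. This state attracts almost every initial condition. We also prove that no linearly coupled network exceeds this frequency by more than a constant factor. At fixed amplitude and link strength, the highest attainable frequency is therefore of order $n\ln n$.

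## I. Introduction

Part of a network of identical oscillators can oscillate at a multiple of the frequency of the rest. Such patterns have been explained by symmetry [1,2], observed in electronic circuits [3], and proposed for frequency synthesis with two arrays of $N$ oscillators [4]. In that scheme one array carries a traveling wave, and the other responds in phase at $N$ times its frequency. Circuit designers use related devices, including multi-phase rings [5] and injection-locked triplers [6].

The main difficulty is that the output weakens as $N$ grows. Landsman and Schwartz [7] analyzed the two-array mechanism for Stuart-Landau oscillators and proposed a remedy. They drive the second array with a power of order $N^2$ of each signal in the first, multiplied by a gain of order $N$. Averaging and simulation then indicate an output at $2N$ times the natural frequency with nearly constant amplitude. They note that such high powers may be hard to implement. Landsman and Slotine [8] later obtained global convergence results for the separate arrays by contraction theory, with the multiplication factor again linear in $N$. We know of no earlier scheme for these arrays that keeps the amplitude constant with a coupling of fixed degree and strength, and of no sharp limit on the frequency.

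The goal of this paper is to supply both, using linear coupling alone. The paper is organized as follows. Section II introduces the equations and states the result. Section III derives the upper limit on the frequency. Section IV constructs a globally stable frequency tripler with an exactly sinusoidal output. Section V shows that an out-of-phase array multiplies the frequency by a further logarithmic factor. Section VI joins these parts into a network that attains the limit, and Section VII concludes.

## II. Basic equations and main result

Consider $n$ identical Stuart-Landau oscillators with linear diffusive coupling,

$$\dot z_j=(\alpha+i\omega)z_j-g(z_j)+\sum_{k\ne j}D_{jk}(z_k-z_j),\qquad g(z)=|z|^2z, \tag{1}$$

where $\alpha,\omega>0$. Each link $D_{jk}$ is a real $2\times2$ matrix acting on the real and imaginary parts. Equivalently, $Dz=d_1z+d_2\bar z$, with operator norm $\|D\|=|d_1|+|d_2|$. Links may be one-way, and we require

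$$\|D_{jk}\|\le c. \tag{2}$$

The frequency of a periodic signal is $2\pi$ divided by its minimal period. Its amplitude is its largest distance from its mean.

**Theorem.**

**(a) Upper limit.** *Let $\Lambda=|\alpha+i\omega|+2cn$. Suppose that a solution of Eqs. (1) and (2), defined for all real $t$, has a periodic component of frequency $\Omega$ and amplitude $A>0$. Then*

$$\Omega\le5\Lambda\ln\left(1+\frac{4\sqrt\Lambda}{A}\right). \tag{3}$$

**(b) Attainment.** *There are positive constants $\kappa,\mu,\gamma,n_0$, depending only on $\alpha$ and $\omega$, with the following property. Let*

$$n\ge n_0,\qquad 2\alpha\le c\le e^{\kappa n},\qquad e^{-\kappa n}\le A\le\kappa\sqrt{cn},$$

*and put $R=\sqrt{cn}/A$. Then there is a network obeying Eqs. (1) and (2), with a pair $X_1,X_2$ and an array $Y$ of at least $n/2$ oscillators, in which every solution with $X_1(0)\ne X_2(0)$ converges to one stable periodic orbit. With $\theta=\omega t+\phi$, where $\phi$ depends on the initial condition,*

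$$X_{1,2}=\pm\sqrt{5\alpha}\,e^{i\theta}+O(e^{-\mu t}),\qquad Y_j=Y_*(\theta)+O(e^{-\mu t}).$$

*The function $Y_*$ has zero mean and minimal period $2\pi/M$, where $M$ is an integer, and*

$$M\omega\ge\kappa\,cn\ln R,\qquad |Y_*(\theta)-Ae^{iM\theta}|\le A\min\{1/8,\;R^{-\kappa}\}. \tag{4}$$

**(c) Tolerance.** *In this network, change the natural frequency of the pair $X_1,X_2$ to $\omega'$, with $|\omega'-\omega|\le\delta$. Add arbitrary terms of modulus at most $\delta$ to the equations of all other oscillators. Then, for $X_1(0)\ne X_2(0)$ and a suitable $\phi$,*

$$\limsup_{t\to\infty}|Y_j-Y_*(\omega't+\phi)|\le\delta\,(cn)^\gamma .$$

In the range of (b) we may assume $\Lambda\le3cn$ and $R\ge8$, so Eq. (3) gives $\Omega\le30\,cn\ln R$. The two bounds thus agree up to a constant factor. Some special cases are compared below.

| | Degree of coupling | Link strength | Frequency | Amplitude |
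|---|---|---|---|---|
| Ref. [7] | $\sim n^2$ | $\sim n$ | $\sim n$ | constant |
| Theorem | 1 | fixed | $\sim n\ln n$ | constant |
| Theorem | 1 | fixed | $\sim n$ | $\sim\sqrt n$ |
| Theorem | 1 | $\sim n$ | $\sim n^2\ln n$ | constant |
| Theorem | 1 | $e^{\kappa n}$ | $\sim n^2e^{\kappa n}$ | constant |

A polynomial of degree $d$ in sinusoids of frequency $\omega$ has no harmonic above $d\omega$. This is why the one-way scheme of Ref. [7] needs a growing degree. We instead place intermediate arrays between $X$ and $Y$, and let their own cubic terms create the harmonics.

### Dynamics of a damped, driven oscillator

Write $\langle z,\zeta\rangle=\mathrm{Re}(z\bar\zeta)$. Direct expansion gives

$$\langle g(z)-g(\zeta),z-\zeta\rangle=\tfrac12(|z|^2+|\zeta|^2)|z-\zeta|^2+\tfrac12(|z|^2-|\zeta|^2)^2\ge\tfrac14|z-\zeta|^4, \tag{5}$$

$$|g(\zeta+x)-g(\zeta)|\le|x|^3+3|\zeta||x|^2+3|\zeta|^2|x|\le2|x|^3+6|\zeta|^2|x|. \tag{6}$$

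Let $z$ and $\zeta$ solve $\dot z=-\lambda z-g(z)+F(t)$, $\lambda>0$, with drives $F_1$ and $F_2$. By Eq. (5),

$$\frac{d}{dt}|z-\zeta|\le-\lambda|z-\zeta|+|F_1-F_2|. \tag{7}$$

Here and below, derivatives of moduli are upper right derivatives. Such an oscillator is contracting in the sense of Ref. [9]. For a periodic drive its period map is a contraction, so it has a unique periodic response, which attracts all solutions.

## III. The limit set by the coupling strength

Yorke's theorem [10] bounds the frequency of a whole periodic orbit by the Lipschitz constant, which here is of order $\Lambda$. It does not bound the frequency of one component of the orbit. For that we use analyticity in time, a familiar tool for dissipative equations [11].

The quantity $\rho=\max_j|z_j|$ satisfies $\dot\rho\le\Lambda\rho-\rho^3$. Solutions therefore exist for all forward time, and for $t>t_1$,

$$\rho(t)^2\le\frac{\Lambda}{1-e^{-2\Lambda(t-t_1)}}. \tag{8}$$

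If the solution is defined for all real $t$, letting $t_1\to-\infty$ gives $\rho\le\sqrt\Lambda$.

Now regard $z_j$ and $\bar z_j$ as independent variables. Each of the $2n$ equations has one cubic monomial with coefficient $-1$, and linear terms whose coefficients have total modulus at most $\Lambda$. The Taylor series of the solution about any real time is therefore majorized, term by term, by that of the solution of

$$\dot\rho_*=\Lambda\rho_*+\rho_*^3,\qquad\rho_*(0)=\sqrt\Lambda .$$

This solution is $\rho_*(t)=\sqrt\Lambda\,(2e^{-2\Lambda t}-1)^{-1/2}$. Its series converges for $|t|<\ln2/(2\Lambda)$. Since $2e^{-2/5}-1>1/4$, we have $\rho_*(1/5\Lambda)<2\sqrt\Lambda$. Hence every $z_j$ is analytic and bounded by $2\sqrt\Lambda$ in the strip $|\mathrm{Im}\,t|\le1/(5\Lambda)$.

If $z_j$ has frequency $\Omega$, shifting the contour of integration bounds its $q$th Fourier coefficient by $2\sqrt\Lambda\,e^{-|q|\Omega/5\Lambda}$. Summing over $q\ne0$,

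$$A\le\frac{4\sqrt\Lambda}{e^{\Omega/5\Lambda}-1}.$$

This is Eq. (3), and proves (a).

## IV. Creation of an exact third harmonic by linear coupling

In this section and the next we prescribe the linear terms of the equations freely, and work in a scaled time $\tau$, with a prime for $d/d\tau$. Section VI realizes these terms by diffusive links.

An oscillator moving on an ellipse generates a third harmonic through its cubic term, whereas one moving on a circle generates none. We pair the two, so that the second oscillator exactly cancels the third harmonic of the first. The use of a resonant element in feedback for this purpose is the internal model principle of control theory [12].

Let $Bz=2z+\bar z$. This map is symmetric, with eigenvalues 1 and 3. Fix $0<\epsilon\le1/20$ and put $r=2\epsilon^3$. Take two arrays $u_j,v_j$ of $K\ge1$ oscillators each, and let a hat denote the mean over an array. Given an input $p(\tau)$, set

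$$\begin{aligned}
u_j'&=-g(u_j)-(u_j-\epsilon Bp)+B\hat v+\epsilon B(ip)+\epsilon^3(12p+9\bar p),\\
v_j'&=-g(v_j)+(r^2+3i)v_j-B(\hat u-\epsilon Bp)+(\hat v-v_j).
\end{aligned} \tag{9}$$

In each equation, $p$ enters through a linear map of norm at most $9\epsilon$. For $p=e^{i\tau}$,

$$g(\epsilon Bp)=\epsilon^3(4p^3+2\bar p^3+12p+9\bar p)=B(rp^3)+\epsilon^3(12p+9\bar p).$$

It follows that Eq. (9) has the exact in-phase solution

$$u_*=\epsilon Be^{i\tau},\qquad v_*=re^{3i\tau}. \tag{10}$$

We now show that this solution is globally stable, uniformly in $K$. Keep $p=e^{i\tau}$, and add to the right sides of Eq. (9) disturbances of modulus at most $f(\tau)$. An error in $p$ is a disturbance of this kind. Put

$$x_j=u_j-u_*,\quad y_j=v_j-v_*,\quad \xi_j=g(u_j)-g(u_*),\quad\eta_j=g(v_j)-g(v_*).$$

Apart from the disturbances,

$$x_j'=-\xi_j-x_j+B\hat y,\qquad y_j'=-\eta_j+(r^2+3i)y_j-B\hat x+\hat y-y_j .$$

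Let $\|x\|^2$ be the array mean of $|x_j|^2$, and define

$$E=\|x\|^2+\|y\|^2,\qquad V=E-\tfrac18\langle\hat x,\hat y\rangle .$$

Then $\frac{15}{16}E\le V\le\frac{17}{16}E$. We estimate the three contributions to $V'/2$ in turn.

*Linear terms.* Since $B$ is symmetric, these contribute

$$-\|x\|^2+r^2\|y\|^2-(\|y\|^2-|\hat y|^2)+\tfrac1{16}\Big[\langle\hat x,B\hat x\rangle-\langle\hat y,B\hat y\rangle+\langle\hat x,(1-r^2-3i)\hat y\rangle\Big].$$

The last product is at most $\sqrt{10}\,|\hat x||\hat y|\le5|\hat x|^2+\frac12|\hat y|^2$, so the bracket is at most $8|\hat x|^2-\frac12|\hat y|^2$. Using $|\hat x|\le\|x\|$ and $|\hat y|\le\|y\|$, the linear contribution is at most

$$-\tfrac12\|x\|^2-\left(\tfrac1{32}-r^2\right)\|y\|^2 .$$

*Cubic terms.* Let $J$ be the array mean of $|x_j|^4+|y_j|^4$. By Eq. (5), the cubic terms arising from $E$ contribute at most $-J/4$. Those arising from the cross term contribute $\frac1{16}(\langle\hat y,\hat\xi\rangle+\langle\hat x,\hat\eta\rangle)$. We use Eq. (6) with $|u_*|,|v_*|\le3\epsilon$, and the inequality $|\hat y||x_j|^3\le\frac14|\hat y|^4+\frac34|x_j|^4$ together with its counterpart for $x\leftrightarrow y$. By Jensen's inequality, the cross contribution is then at most $\frac1{16}(2J+54\epsilon^2E)$. The total coefficient of $J$ is negative.

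*Disturbances.* These contribute at most $\frac{17}{16}\sqrt{2E}\,f\le2\sqrt V f$.

Since $\frac1{32}-r^2-\frac{54}{16}\epsilon^2>\frac1{50}$, adding the three estimates gives $V'/2\le-E/50+2\sqrt Vf$. Therefore

$$(\sqrt V)'\le-\tfrac1{60}\sqrt V+2f \tag{11}$$

throughout phase space. If the input converges exponentially to $e^{i\tau}$, then $\hat v/r$ converges exponentially to $e^{3i\tau}$. Because this output is again a pure tone, triplers can be chained without accumulating distortion.

## V. High harmonics of an out-of-phase array

A chain of triplers will bring the frequency up to order $cn$. To go further, we use an out-of-phase array driving an in-phase array, as in Refs. [4,7]. Equation (3) says that this step must lose amplitude exponentially in the multiplication factor. We need to show that it loses no more than that.

### A. A lower bound on the harmonics

For $s>0$, let $w(\tau)=\sum_qw_qe^{iq\tau}$ be the periodic response of

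$$w'=-sw-w^3+s\cos\tau. \tag{12}$$

**Lemma.** *There are absolute constants $\sigma\in(0,1/64]$ and $b\in(0,1/2]$ such that, for every odd $m\ge3$, some $s\in[\sigma,2\sigma]$ gives*

$$|w_m|\ge b^m,\qquad\sum_{|q|\ge5m}|w_q|\le4^{-m}|w_m|. \tag{13}$$

*Only odd harmonics are present, and $\sum_q|w_q|\le1/4$.*

*Proof.* Allow $s$ to be complex, with $|s|\le1/8$. On sequences indexed by odd $q$, with norm $\sum|w_q|$, consider the fixed point problem

$$w_q=\frac{1}{s+iq}\Big(\frac s2\,\delta_{|q|,1}-\sum_{q_1+q_2+q_3=q}w_{q_1}w_{q_2}w_{q_3}\Big). \tag{14}$$

We have $|s+iq|\ge7/8$. The right side therefore maps the ball of radius $1/4$ into itself, since $\frac87(\frac18+\frac1{64})<\frac14$, and has Lipschitz constant at most $3/14$ there. The iterates starting from zero converge uniformly to a fixed point that is analytic in $s$. For real $s>0$ this fixed point defines a real function, which is the periodic response of Eq. (12).

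Since $|q|\le|q_1|+|q_2|+|q_3|$, induction shows that in every iterate $w_q$ vanishes at $s=0$ to order at least $|q|$. The Schwarz lemma then gives, for the iterates and their limit,

$$|w_q(s)|\le\tfrac14(8|s|)^{|q|}. \tag{15}$$

Thus $h_m(s)=w_m(s)/s^m$ is analytic and bounded by $8^m$.

At order $s^m$, only triples of positive indices contribute to Eq. (14). Hence

$$h_m(0)=(-i/2)^m\,i^{(m-1)/2}d_m,$$

where $d_1=1$ and, for $m\ge3$,

$$m\,d_m=\sum d_{q_1}d_{q_2}d_{q_3},$$

summed over positive odd triples with sum $m$. For $m=2k+1$ there are $k(k+1)/2\ge m/3$ such triples. By induction $d_{2k+1}\ge3^{-k}$, and so $|h_m(0)|\ge4^{-m}$.

To pass from $s=0$ to a damping that does not shrink with $m$, we use the two-constants theorem [13]. Let $h$ be analytic on the closed disk $|s|\le4\sigma$, with $|h|\le H_1$ on the segment $[\sigma,2\sigma]$ and $|h|\le H_2$ on the boundary circle. The theorem states that $|h(0)|\le H_1^{\chi}H_2^{1-\chi}$. Here $\chi\in(0,1)$ is the harmonic measure at the origin of the segment, in the disk slit along it. By scaling, $\chi$ does not depend on $\sigma$.

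Applied to $h_m$, this gives a point $s\in[\sigma,2\sigma]$ at which

$$|h_m(s)|\ge b_0^m,\qquad b_0=8\cdot32^{-1/\chi}<1/4 .$$

The first part of Eq. (13) follows with $b=\sigma b_0$. By Eq. (15), the sum in the second part is at most $(16\sigma)^{5m}$. It remains to choose $\sigma\le1/64$ so small that $(16\sigma)^5\le\sigma b_0/4$. ∎

### B. Response of the in-phase array

Fix an odd $m\ge3$, the value of $s$ given by the lemma, and an amplitude $0<a\le(b/2)^m$. Take an array $W$ whose size is a multiple of $3m$, with phases $\varphi_k=2\pi k/3m$, and an array $Y$ of any size. In scaled variables, let

$$\begin{aligned}
W_k'&=-sW_k-g(W_k)+s\,\mathrm{Re}(e^{-i\varphi_k}p),\\
Y_j'&=-Y_j-g(Y_j)+\beta\,\operatorname*{mean}_k\big(e^{im\varphi_k}W_k\big),
\end{aligned}\qquad\beta=\frac{(1+a^2+im)\,a}{w_m}. \tag{16}$$

Since $m+2\le2^m$, Eq. (13) gives $|\beta|\le(m+2)a/b^m\le1$.

For $p=e^{i\tau}$, Eq. (7) shows that $W_k$ converges to $w(\tau-\varphi_k)$. The mean over $k$ keeps only the harmonics $q\equiv m\pmod{3m}$. As $q$ and $m$ are odd, the drive on $Y$ converges to

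$$F(\tau)=\beta\sum_{q\equiv m\ (\mathrm{mod}\ 6m)}w_qe^{iq\tau}.$$

This satisfies $F(\tau+\pi/m)=-F(\tau)$. By Eq. (7), all the $Y_j$ converge to the same response $y_*(\tau)$. By uniqueness, $y_*(\tau+\pi/m)=-y_*(\tau)$, so $y_*$ has zero mean and period $2\pi/m$.

The term $q=m$ of $F$, taken alone, has the exact response $ae^{im\tau}$. All other terms have $|q|\ge5m$. Equations (7) and (13) therefore give

$$|y_*(\tau)-ae^{im\tau}|\le(m+2)\,4^{-m}a\le2^{-m}a. \tag{17}$$

In particular, the $m$th harmonic of $y_*$ is nonzero, and $2\pi/m$ is its minimal period.

## VI. Coupling for achieving the optimal frequency at constant amplitude

The network consists of the following parts, each driving the next:

$$(X_1,X_2)\ \to\ L\text{ triplers}\ \to\ W\ \to\ Y .$$

There is also an auxiliary array $Z$, which comes to rest at the origin. Diffusive links to $Z$ supply the self-terms that Eqs. (9) and (16) require.

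### A. The anti-phase pair and the resting array

The pair has the mutual links $D_{12}=D_{21}=-2\alpha$ and no other input. With $P=(X_1+X_2)/2$ and $Q=(X_1-X_2)/2$,

$$\begin{aligned}
\dot P&=(\alpha+i\omega-|P|^2-2|Q|^2)P-Q^2\bar P,\\
\dot Q&=(5\alpha+i\omega-|Q|^2-2|P|^2)Q-P^2\bar Q .
\end{aligned}$$

If $Q(0)\ne0$, then $Q$ never vanishes, and

$$\frac{d|P|}{dt}\le(\alpha-|P|^2-|Q|^2)|P|,\qquad\frac{d|Q|}{dt}\ge(5\alpha-|Q|^2-3|P|^2)|Q| .$$

The first inequality gives $\limsup|P|^2\le\alpha$. The second then gives $\liminf|Q|^2\ge2\alpha$. Returning to the first, $P=O(e^{-3\alpha t/4})$.

Thus $Q$ obeys a Stuart-Landau equation with an error $O(|P|^2)$. Its polar form gives

$$Q=\sqrt{5\alpha}\,e^{i\theta}+O(e^{-\alpha t}),\qquad\theta=\omega t+\phi .$$

Each $Z_j$ receives a link $\alpha$ from both $X_1$ and $X_2$, and no other input. Then $d|Z_j|/dt\le-\alpha|Z_j|+2\alpha|P|$, so $Z_j=O(e^{-3\alpha t/4})$.

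### B. Scaling and links

Let $\Omega_\ell=3^\ell\omega$. For $1\le\ell\le L$, stage $\ell$ is a tripler. The arrays $W$ and $Y$ together form stage $L+1$.

In stage $\ell$ we take $\tau=3^{\ell-1}\theta$, and let the physical variables be $\sqrt{\Omega_{\ell-1}}$ times the scaled ones. This leaves the coefficient of the cubic term equal to $-1$. It multiplies the linear terms within the stage by $\Omega_{\ell-1}$, and the input terms by $\Omega_{\ell-1}^{3/2}$. The input to stage $\ell$ is $p_{\ell-1}$, where in physical variables

$$p_0=\frac{X_1}{\sqrt{5\alpha}},\qquad p_\ell=\frac{\hat v^{(\ell)}}{r\sqrt{\Omega_{\ell-1}}}.$$

Choose $\epsilon\le1/20$ so that $9\epsilon\,\omega^{3/2}/\sqrt{5\alpha}\le2\alpha$. The links from $X_1$ to stage 1 then have norm at most $c$.

The equation prescribed for an oscillator of stage $\ell$ now has the form

$$\dot z_j=-g(z_j)+\sum_kT_{jk}z_k,\qquad|\alpha+i\omega|+\sum_k\|T_{jk}\|\le C_03^\ell, \tag{18}$$

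where the sum includes $k=j$, and $C_0\ge1$ depends only on $\alpha$ and $\omega$. The bound holds because $\Omega_{\ell-1}^{3/2}/\sqrt{\Omega_{\ell-2}}=\sqrt3\,\Omega_{\ell-1}$, and because $s\le1$ and $|\beta|\le1$.

Give each array of tripler $\ell$ the size

$$K_\ell=\lceil C_03^{\ell+1}/c\rceil .$$

Give $Z$ the size $K_L$, and give $W$ the smallest multiple of $3m$ that is at least $K_L$. An array of stage $\ell$ feeds only stages $\ell$ and $\ell+1$, and does so through a mean over its members. Hence $\|T_{jk}\|\le c$ for all $k\ne j$.

For $k\neq j$ outside $Z$, set $D_{jk}=T_{jk}$. In addition, link oscillator $j$ to every member of $Z$ with the matrix $S_j/K_L$, where

$$S_j=(\alpha+i\omega)-\sum_kT_{jk}.$$

By Eq. (18), these links also have norm at most $c$. Substitution shows that Eq. (1) becomes Eq. (18) plus the decaying term $S_j\hat Z$.

### C. Frequency and number of oscillators

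Let $L$ be the largest integer for which $H=C_03^{L+1}/c\le n/20$. For $n\ge n_0$ we have $L\ge1$ and

$$\frac{cn}{180\,C_0}<3^L\le\frac{cn}{60\,C_0}. \tag{19}$$

Put $a=A/\sqrt{\Omega_L}$, and let $m$ be the largest odd integer with $a\le(b/2)^m$. By Eq. (19), $1/a$ is within a constant factor of $R$, and by hypothesis $R\ge1/\kappa$. For $\kappa$ small enough we therefore have $R^{1/2}\le1/a\le R^2$, $m\ge3$, and

$$\frac{\ln R}{6\ln(2/b)}\le m\le2\ln R. \tag{20}$$

The number of oscillators outside $Y$ is at most

$$2+K_L+2\sum_{\ell=1}^LK_\ell+(K_L+3m)\le5H+2L+3m+4 .$$

Here $5H\le n/4$. The hypotheses on $c$ and $A$ give $L\le\kappa n+\ln n$ and $m\le3\kappa n+\ln n$. Thus $2L+3m+4\le n/4$ when $\kappa\le1/50$ and $n$ is large. We assign all remaining oscillators, at least $n/2$ of them, to $Y$.

The output is

$$Y_*(\theta)=\sqrt{\Omega_L}\;y_*(3^L\theta),\qquad M=3^Lm .$$

Equations (17), (19) and (20) give both inequalities in Eq. (4), after decreasing $\kappa$ if necessary.

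### D. Stability and tolerance

Let $\mu=\frac12\min\{\alpha,\ \omega/60,\ \sigma\omega\}$. By Sec. VI A, the errors in $p_0$ and $Z$ are $O(e^{-\mu t})$. In physical time, the decay rates in Eq. (11) for the triplers, and in Eq. (7) for $W$ and $Y$, all exceed $\mu$. Applying these inequalities stage by stage shows that every error is $O(e^{-\mu t})$, for arbitrary initial values in all the driven arrays.

If the initial errors are small, then $P$ stays small, $|Q|$ stays near $\sqrt{5\alpha}$, and $\arg Q-\omega t$ changes little. The same inequalities then keep all other errors small. The orbit is therefore stable, which proves (b).

For (c), Sec. VI A applies to the pair with $\omega'$ in place of $\omega$. Evaluate all the limiting waveforms at $\theta=\omega't+\phi$. Their derivatives in scaled variables are bounded by 1, so they satisfy the scaled equations up to a residual of at most $\delta/\omega$. The added terms have scaled size at most $\delta/\omega^{3/2}$. Also $\limsup|Z_j|\le\delta/\alpha$, so by Eq. (18) the term $S_j\hat Z$ has asymptotic scaled size $O(\delta)$, uniformly over the stages.

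Let $\Delta_\ell$ be the limit superior of the scaled output error after $\ell$ steps, counting the $L$ triplers, then $W$, then $Y$. Equations (7) and (11) give

$$\Delta_0=0,\qquad\Delta_\ell\le C_1(\Delta_{\ell-1}+\delta),$$

where $C_1\ge2$ depends only on $\alpha$ and $\omega$. The asymptotic error in $Y_j$ is therefore at most $2\sqrt{\Omega_L}\,C_1^{L+2}\delta$. Since $3^L\le cn$, this is at most $\delta(cn)^\gamma$ for a suitable $\gamma$, which proves (c).

When $\delta(cn)^\gamma<A/2$, each $Y_j$ eventually stays within $5A/8$ of $Ae^{iM\theta}$. Its mean rotation frequency is then exactly $M\omega'$, so the output is locked to the pair. By Eq. (8), small mismatches in the parameters of the driven oscillators produce bounded terms of the kind allowed in (c).

## VII. Conclusion

Ultra-harmonic oscillations of constant amplitude do not require a coupling whose degree or strength grows with the size of the network. Linear diffusive links of fixed strength produce an in-phase output at a frequency of order $n\ln n$, which attracts almost every initial condition at a rate independent of $n$. A chain of triplers first raises the frequency to order $n$ and the amplitude to order $\sqrt n$. An out-of-phase array then trades the surplus amplitude for the factor $\ln n$. Analyticity in time shows that no linearly coupled network can improve this scaling.

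The gain comes at a cost in architecture. The network has of order $\ln(cn)$ arrays rather than two, and its links are designed for given $\alpha$ and $\omega$. Exact periodicity at $M\omega$ holds at the design values, while frequency locking persists under the perturbations of part (c). The constants have not been optimized, and the damping $s$ is located by an existence argument rather than a formula. It remains open whether a bounded number of arrays can reach the same frequency, and what the sharp constant in Eq. (3) is.
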